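\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}

\def\bN{\mathbb N}
\def\bC{\mathbb C}
\def\cP{\mathcal P}
\def\id{\mathrm{Id}}
\def\Tr{\mathrm{Tr}}
\def\tr{\mathrm{tr}}
\def\bs{\boldsymbol\sigma}
\def\bp{\boldsymbol\pi}

\title{A Short Proof of the Operator Norm Bounds for Multi-leg Matrix Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Collins and Yuan bounded the extremal values of multi-leg traces between two powers of the leg dimension, with exponents read from a colored directed graph. We give a short proof of their scalar, moment, and operator norm bounds. Once the directed cycles of the graph are cut, the multi-leg trace is the ordinary product of the given matrices, each tensored with an identity. This formula can be checked on elementary tensors. Restoring the cut edges amounts to adding submatrices of the product, so the upper bounds follow from submultiplicativity and the triangle inequality. The formula also gives a H\"older inequality for legs of arbitrary dimensions.
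\end{abstract}

\noindent{\bf Mathematics Subject Classification 2020 (MSC2020):} Primary 15A60; Secondary 15A69, 47A30, 60B20.

\section{Introduction}

The Weingarten calculus \cite{CS} expresses moments of Haar unitary matrices through products of traces $\Tr_\sigma(A_1,\ldots,A_m)$, with one trace for each cycle of a permutation $\sigma$. When the Haar unitary is replaced by a tensor product of $k$ independent ones, each leg receives its own permutation \cite{CGL}. One is then led to the multi-leg traces
\begin{equation}\label{eq-intro}
Y=(\Tr_{\sigma_1}\otimes\cdots\otimes\Tr_{\sigma_k})(A_1,\ldots,A_m),
\qquad A_i\in M_N(\bC)^{\otimes k}.
\end{equation}
If the $\sigma_j$ are only partial permutations, some number $q$ of row indices and the same number of column indices remain free, and $Y$ is a matrix of size $N^q$.

Collins and Yuan \cite{CY} estimated \eqref{eq-intro} in terms of the graph that has an edge of color $j$ from $A_i$ to $A_{\sigma_j(i)}$. Their exponents are the largest number $M$ of directed cycles that can be formed by joining incoming to outgoing edges at each $A_i$, and the smallest number $C$ of edges whose deletion rules out all such cycles. Their main result is the following.

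\begin{theorem*}[cf. Theorems \ref{Thm-scalar} and \ref{Thm-matrix}]
For all partial permutations $\sigma_1,\ldots,\sigma_k$ and all $p\in\bN$,
\[
N^{M}\le\max_{\|A_i\|\le1}\|Y\|\le N^{C},
\qquad
N^{2pM+q}\le\max_{\|A_i\|\le1}\Tr((YY^*)^p)\le N^{2pC+q}.
\]
For permutations, $q=0$ and $\|Y\|=|Y|$. A single tuple of permutation tensors realizes all the lower bounds.
\end{theorem*}

The difficulty is in the upper bounds. The proof in \cite{CY}, the only one we know of, starts from the scalar case with unitary $A_i$. It applies Cauchy--Schwarz and computes the Hilbert--Schmidt norm of the cut graph by induction on the number of matrices. General $A_i$ are treated as averages of unitaries. The moment bounds come from cutting a second graph, built from $2p$ copies of the first, and the operator norm bound is reached as $p\to\infty$.

In this paper we replace these steps by one identity. Delete $C$ edges so that no cycle remains, and number the matrices so that all other edges point forward. The edges of each color then form increasing paths. If we take one copy of $\bC^N$ for each path and let $A_i$ act on the $k$ paths through it, the cut graph evaluates to
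\begin{equation}\label{eq-intro-product}
\widetilde A_1\widetilde A_2\cdots\widetilde A_m,
\qquad \widetilde A_i\cong A_i\otimes I.
\end{equation}
The matrix $Y$ is a sum of $N^C$ submatrices of this product, whence $\|Y\|\le N^C$. The scalar and moment bounds are immediate consequences. Since \eqref{eq-intro-product} is an exact formula, it also allows us to replace the operator norms of the $A_i$ by normalized Schatten norms (Corollary~\ref{Coro-Holder}).

Let us indicate which ideas come from earlier work. The exponents $M$ and $C$, the ordering of the matrices after a cut, and the construction for the lower bound are due to Collins and Yuan; we include the short arguments needed for completeness. The principle that an acyclic network is a composition of operators is familiar from quantum circuits. Its closest use for norm estimates is by Mingo and Speicher \cite[Theorem~11]{MS}, who sort an acyclic graph of matrices into levels, subdivide the edges that skip a level, and compose maps between the spaces attached to successive levels. Arad and Landau \cite{AL} absorb a tensor network one vertex at a time, and an appendix of Li \cite{Li} bounds certain permutation-indexed contractions by moving a cut across the network. Our observation is that, for multi-leg traces, the colors determine a single tensor product space on which all the matrices act. Levels, intermediate spaces, and induction over the network are then unnecessary, because the formula can be verified one leg at a time. No result of these papers is used in the proofs.

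\subsection*{Organization of the paper}
Section~\ref{sec:graph} fixes the notation, and Section~\ref{sec:results} contains the statements. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower} and combined in Section~\ref{sec:proof}. Section~\ref{sec:coro}, which is not needed for the main theorems, proves the H\"older inequality.

\section{Graphical notation}\label{sec:graph}

We use the definitions of \cite[Section~2]{CY}, which build on the graphical calculus of Collins and Nechita \cite{CN}.

\subsection{The graph and its evaluation}

Fix $m,k,N\in\bN$. Write $\cP([m])$ for the permutations of $[m]=\{1,\ldots,m\}$, and $\cP'([m])$ for the \emph{partial permutations}, that is, the injections $\sigma:D(\sigma)\to[m]$ with $D(\sigma)\subseteq[m]$. Let $\bs=(\sigma_1,\ldots,\sigma_k)\in\cP'([m])^k$.

The graph $G_{\bs}$ has $m$ rectangles $A_1,\ldots,A_m$. Each has one \emph{in-vertex} and one \emph{out-vertex} of each color $j\in[k]$. For $i\in D(\sigma_j)$, a \emph{colored edge} goes from the out-vertex of color $j$ of $A_i$ to the in-vertex of color $j$ of $A_{\sigma_j(i)}$. A vertex that meets no colored edge is \emph{open}. There are
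\[
q=\sum_{j=1}^k\bigl(m-|D(\sigma_j)|\bigr)
\]
open in-vertices, and as many open out-vertices.

A \emph{labeling} assigns indices $t_i^j\in[N]$ to the in-vertices and $s_i^j\in[N]$ to the out-vertices, in such a way that the two ends of every colored edge carry the same index. For $A_1,\ldots,A_m\in M_N(\bC)^{\otimes k}$, the matrix $Y$ in \eqref{eq-intro} is defined by
\begin{equation}\label{eq-Y}
Y_{\alpha;\beta}=\sum\ \prod_{i=1}^m (A_i)_{t_i^1\cdots t_i^k;\,s_i^1\cdots s_i^k},
\end{equation}
where the sum is over the labelings that restrict to $\alpha$ on the open in-vertices and to $\beta$ on the open out-vertices. Thus $Y\in M_{N^q}(\bC)$, and $Y$ is a scalar when all $\sigma_j$ are permutations. Listing the open vertices in another order only permutes the rows and the columns of $Y$. This does not change its singular values, so we may use any order.

\subsection{Cycles and cuts}

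A \emph{blue-edge configuration} is a tuple $\bp=(\pi_1,\ldots,\pi_m)\in\cP([k])^m$. Inside each rectangle $A_i$, it adds a blue edge from the in-vertex of color $j$ to the out-vertex of color $\pi_i(j)$, for every $j$.

\begin{definition}
Let $M(\bs;\bp)$ be the number of directed cycles of $G_{\bs}$ with the blue edges of $\bp$ added, and let $M(\bs)=\max_{\bp}M(\bs;\bp)$. A set $F$ of colored edges is a \emph{cut} if, after $F$ is deleted, no blue-edge configuration produces a directed cycle. Let $C(\bs)$ be the smallest size of a cut.
\end{definition}

In the terminology of \cite{CY}, $F$ is a cut when its deletion leaves a full simple partial graph. Finally, the \emph{permutation tensor} of $\pi\in\cP([k])$ is the unitary matrix with entries
\[
(E_\pi)_{t_1\cdots t_k;\,s_1\cdots s_k}=\prod_{j=1}^k\delta_{t_j,s_{\pi(j)}}.
\]

\section{Main results}\label{sec:results}

The first two statements are Theorem~3.6, and Theorem~3.11 together with Corollary~3.12, of \cite{CY}. Unless stated otherwise, maxima are over $A_1,\ldots,A_m\in M_N(\bC)^{\otimes k}$ of operator norm at most one.

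\begin{theorem}\label{Thm-scalar}
For $m,k,N\in\bN$ and $\bs\in\cP([m])^k$,
\[
N^{M(\bs)}\le\max\left|(\Tr_{\sigma_1}\otimes\cdots\otimes\Tr_{\sigma_k})(A_1,\ldots,A_m)\right|\le N^{C(\bs)}.
\]
The same bounds hold for the maximum over unitary matrices. The maximum over permutation tensors equals $N^{M(\bs)}$.
\end{theorem}

\begin{theorem}\label{Thm-matrix}
For $m,k,N,p\in\bN$ and $\bs\in\cP'([m])^k$,
\begin{gather*}
N^{M(\bs)}\le\max\|Y\|\le N^{C(\bs)},\\
N^{2pM(\bs)+q}\le\max\Tr((YY^*)^p)\le N^{2pC(\bs)+q}.
\end{gather*}
If $M(\bs;\bp)=M(\bs)$, then the choice $A_i=E_{\pi_i}$ gives $YY^*=N^{2M(\bs)}I_{N^q}$, and so realizes all these lower bounds at once.
\end{theorem}

The proof yields a stronger upper bound. Let $\tr$ be the normalized trace. Put $\|B\|_r=(\tr|B|^r)^{1/r}$ for $1\le r<\infty$ and $\|B\|_\infty=\|B\|$, so that $\|B\|_r\le\|B\|$.

\begin{corollary}\label{Coro-Holder}
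Let $\bs\in\cP'([m])^k$ and $A_i\in M_{N_1}(\bC)\otimes\cdots\otimes M_{N_k}(\bC)$. Define $Y$ by \eqref{eq-Y}, with the indices of color $j$ ranging over $[N_j]$. Let $F$ be a cut with $f_j$ edges of color $j$. If $r,p_1,\ldots,p_m\in[1,\infty]$ satisfy $1/r=\sum_i1/p_i$, then
\[
\|Y\|_r\le N_1^{f_1}\cdots N_k^{f_k}\prod_{i=1}^m\|A_i\|_{p_i}.
\]
\end{corollary}

For instance, the upper bound of Theorem~\ref{Thm-scalar} holds as soon as $\tr|A_i|^m\le1$ for every $i$.

\paragraph{Proof strategy.}
We bound $\|Y\|$ first, using the product formula of Lemma~\ref{Lem-product}. The scalar bound is the case $q=0$, and the moment bounds follow from $\Tr((YY^*)^p)\le N^q\|Y\|^{2p}$. The lower bounds are a direct evaluation.

\section{Upper bound}\label{sec:upper}

\begin{theorem}\label{Thm-upper}
For every $\bs\in\cP'([m])^k$ and every cut $F$ of $G_{\bs}$,
\[
\|Y\|\le N^{|F|}\,\|A_1\|\cdots\|A_m\|.
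\]
\end{theorem}

\subsection{An example with 2 legs}

Take $m=3$, $\sigma_1=(1\,2\,3)$ and $\sigma_2=(1\,3\,2)$. For $A_i=a_i\otimes b_i$ we have $Y=\Tr(a_1a_2a_3)\Tr(b_1b_3b_2)$. Deleting the three edges that point backward leaves the path $1\to2\to3$ in the first color, and the path $1\to3$ and the single point $2$ in the second. Give each of these three paths a tensor factor, and set
\[
\begin{array}{ccccccc}
\widetilde A_1&=&a_1&\otimes&b_1&\otimes&I,\\
\widetilde A_2&=&a_2&\otimes&I&\otimes&b_2,\\
\widetilde A_3&=&a_3&\otimes&b_3&\otimes&I.
\end{array}
\]
Then $\widetilde A_1\widetilde A_2\widetilde A_3=a_1a_2a_3\otimes b_1b_3\otimes b_2$, and therefore
\[
Y=\sum_{x,y,z\in[N]}\bigl(\widetilde A_1\widetilde A_2\widetilde A_3\bigr)_{xyz;\,xzy}.
\]
By multilinearity this identity holds for all $A_i$, and it gives $|Y|\le N^3\|A_1\|\|A_2\|\|A_3\|$. The general proof is the same computation.

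\subsection{The product formula}

Suppose that all colored edges point forward, meaning that $\sigma_j(i)>i$ for all $j$ and all $i\in D(\sigma_j)$. Since $\sigma_j$ is injective, its edges split $[m]$ into maximal paths $i_1<\cdots<i_\ell$ with $\sigma_j(i_u)=i_{u+1}$, where $\ell=1$ is allowed. We call $w=(j;i_1,\ldots,i_\ell)$ a \emph{run} of color $j$, and write $W$ for the set of runs of all colors.

Each run starts at an open in-vertex and ends at an open out-vertex, and every open vertex occurs exactly once in this way. We may therefore index both the rows and the columns of $Y$ by $[N]^W$, so that $Y\in M_N(\bC)^{\otimes W}$.

Each $i\in[m]$ lies on exactly one run of each color. Let $\widetilde A_i\in M_N(\bC)^{\otimes W}$ act as $A_i$ on the factors of these $k$ runs, with leg $j$ on the run of color $j$, and as the identity on the other factors. Up to the order of the factors, $\widetilde A_i$ is $A_i\otimes I$. In particular, $\|\widetilde A_i\|=\|A_i\|$.

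\begin{lemma}\label{Lem-product}
If all colored edges point forward, then $Y=\widetilde A_1\widetilde A_2\cdots\widetilde A_m$.
\end{lemma}

\begin{proof}
Both sides are linear in each $A_i$, so we may assume that $A_i=a_i^1\otimes\cdots\otimes a_i^k$. The sum \eqref{eq-Y} then factors over the runs, and summing the indices along one run is matrix multiplication. Hence
\[
Y=\bigotimes_{(j;i_1,\ldots,i_\ell)\in W}a_{i_1}^j a_{i_2}^j\cdots a_{i_\ell}^j.
\]
In the factor of the run $(j;i_1,\ldots,i_\ell)$, the elementary tensor $\widetilde A_i$ has $a_i^j$ if $i\in\{i_1,\ldots,i_\ell\}$ and $I$ otherwise. Since $i_1<\cdots<i_\ell$, the product $\widetilde A_1\cdots\widetilde A_m$ also has $a_{i_1}^j\cdots a_{i_\ell}^j$ in that factor.
\end{proof}

\subsection{Proof of Theorem \ref{Thm-upper}}

\begin{proof}
Deleting $F$ leaves the graph $G'$ of another tuple of partial permutations. Let $Y'$ be its matrix, with the same $A_1,\ldots,A_m$.

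Shrink each rectangle of $G'$ to a point. The resulting graph has no directed cycle or loop. Indeed, a shortest one would visit each of its rectangles once. Joining its entry to its exit by a blue edge in each of them, and completing the configuration arbitrarily, would contradict the fact that $F$ is a cut. So we can renumber the rectangles to make all edges of $G'$ point forward. By Lemma~\ref{Lem-product},
\begin{equation}\label{eq-cut-product}
Y'=\widetilde A_1\cdots\widetilde A_m,
\qquad\text{and hence}\qquad
\|Y'\|\le\|A_1\|\cdots\|A_m\|.
\end{equation}

The open vertices of $G'$ are those of $G_{\bs}$ together with the ends of the edges in $F$. Group the labelings in \eqref{eq-Y} according to the indices $x=(x_e)_{e\in F}$ on these edges. This gives
\begin{equation}\label{eq-restore}
Y_{\alpha;\beta}=\sum_{x\in[N]^F}Y'_{(\alpha,x);(\beta,x)},
\end{equation}
where $x_e$ labels the in-vertex of $e$ in the row index and the out-vertex of $e$ in the column index. Thus $Y$ is a sum of $N^{|F|}$ submatrices of $Y'$, each of norm at most $\|Y'\|$. The theorem follows from \eqref{eq-cut-product} and the triangle inequality.
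\end{proof}

\section{Lower bound}\label{sec:lower}

The following evaluation is that of \cite[Section~8.2]{CY}.

\begin{lemma}\label{Lem-lower}
If $A_i=E_{\pi_i}$ for all $i$, then $Y=N^{M(\bs;\bp)}P$ for a permutation matrix $P$ of size $N^q$.
\end{lemma}

\begin{proof}
With the blue edges added, every vertex has one incoming and one outgoing edge, except that open in-vertices lack the former and open out-vertices lack the latter. The graph is therefore a disjoint union of $M(\bs;\bp)$ cycles and of $q$ paths, which match the open in-vertices with the open out-vertices. A labeling contributes $1$ to \eqref{eq-Y} if it is constant on each cycle and each path, and $0$ otherwise. So $Y_{\alpha;\beta}=N^{M(\bs;\bp)}$ if $\alpha$ and $\beta$ agree at the two ends of every path, and $Y_{\alpha;\beta}=0$ otherwise.
\end{proof}

\section{Proof of Theorems \ref{Thm-scalar} and \ref{Thm-matrix}}\label{sec:proof}

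\begin{proof}[Proof of Theorem~\ref{Thm-matrix}]
Let $\|A_i\|\le1$ for all $i$. Theorem~\ref{Thm-upper} with a smallest cut gives $\|Y\|\le N^{C(\bs)}$. Since $Y$ has size $N^q$,
\[
\Tr((YY^*)^p)\le N^q\|Y\|^{2p}\le N^{2pC(\bs)+q}.
\]
If $M(\bs;\bp)=M(\bs)$ and $A_i=E_{\pi_i}$, Lemma~\ref{Lem-lower} gives $YY^*=N^{2M(\bs)}I_{N^q}$. For this tuple, $\|Y\|=N^{M(\bs)}$ and $\Tr((YY^*)^p)=N^{2pM(\bs)+q}$ for every $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-scalar}]
The two bounds are the case $q=0$ of Theorem~\ref{Thm-matrix}. By Lemma~\ref{Lem-lower}, the maximum over permutation tensors is $\max_{\bp}N^{M(\bs;\bp)}=N^{M(\bs)}$. These tensors are unitary and unitaries have norm one, so the maximum over unitaries obeys the same two bounds.
\end{proof}

\section{Proof of Corollary \ref{Coro-Holder}}\label{sec:coro}

\begin{proof}
The derivations of the identities in \eqref{eq-cut-product} and \eqref{eq-restore} do not use that the legs have equal dimensions. A run of color $j$ now carries the factor $M_{N_j}(\bC)$, and $x$ takes $d=N_1^{f_1}\cdots N_k^{f_k}$ values.

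Normalized Schatten norms are unchanged by tensoring with an identity, so $\|\widetilde A_i\|_{p_i}=\|A_i\|_{p_i}$. H\"older's inequality $\|B_1\cdots B_m\|_r\le\prod_i\|B_i\|_{p_i}$ (see \cite[Chapter~IV]{Bh}) then gives $\|Y'\|_r\le\prod_i\|A_i\|_{p_i}$.

Reorder the rows of $Y'$ as $(\alpha,x)$ and its columns as $(\beta,x)$, and call the result $Z$. Then $\|Z\|_r=\|Y'\|_r$, and \eqref{eq-restore} says that $Y=(\id\otimes\Tr)(Z)$, with the trace taken over $M_d(\bC)$. For the Haar probability measure on the unitary group of $\bC^d$, we have $\int UBU^*\,dU=d^{-1}\Tr(B)I_d$. Consequently,
\[
Y\otimes I_d=d\int(I\otimes U)\,Z\,(I\otimes U^*)\,dU.
\]
The triangle inequality yields $\|Y\|_r\le d\,\|Z\|_r\le d\prod_i\|A_i\|_{p_i}$.
\end{proof}

\end{document}
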